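\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\gen}{\mathbf{g}}

\title[Invariant measures of typical branched covers]{The invariant measures of typical infinite branched covers of half-translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

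\begin{document}

\begin{abstract}
We classify the locally finite ergodic transverse measures of the horizontal foliation on infinite branched covers of typical half-translation surfaces. Take almost any surface in a principal stratum, of any genus and with any number of marked points, and any abelian cover whose deck group is generated by the monodromies around the marked points. We prove that the ergodic measures are precisely the Maharam measures, and that up to scaling there is exactly one for each homomorphism from the deck group to $\R$. The same holds in every stratum component containing a one-cylinder surface with separating core curve. When this curve can be chosen to cut off two poles, we also classify the invariant measures of the associated straight-line flows, and we treat nilpotent deck groups for measures of at most exponential growth. Earlier classifications of this kind concerned tori or surfaces with affine automorphisms. We use no symmetry of the base. Instead we use separating curves around which all leaves spiral.
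\end{abstract}

\maketitle

\section{Introduction}

An \emph{infinite interval exchange transformation} is an invertible piecewise translation of a countable union of intervals. The best studied examples are periodic. They are skew products of a finite interval exchange by a step function with values in a discrete group $G$, and they arise as return maps of straight-line flows on $G$-covers of compact flat surfaces. A basic problem, which is the subject of Hooper's article \cite{Hoo15}, is to list all the locally finite ergodic invariant measures of such a system.

The model answer was found by Aaronson, Nakada, Sarig and Solomyak for certain skew products over rotations \cite{ANSS02}. There, each ergodic measure is a \emph{Maharam measure}, meaning that every deck transformation multiplies it by a constant, and each homomorphism $G\to\R$ gives exactly one such measure. Hooper obtained the same answer on many nilpotent covers of higher genus surfaces. His surfaces have large groups of affine automorphisms, and his directions usually form a null set. For a typical compact surface, the theorem of Masur and Veech says that there is only one invariant measure. It is natural to ask for its counterpart on infinite covers. As far as we know, the results available for typical surfaces in higher genus concern only the ergodicity of Lebesgue measure.

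This article gives a complete classification for typical surfaces in every genus. We work with half-translation surfaces and with covers that are generated by their branching, such as those obtained by gluing copies of a surface along slits. We show that for almost every surface in a principal stratum, the model answer holds on all such abelian covers at once, whatever their rank. The result also holds in almost every direction on each surface of an open dense set, and it has a version for nilpotent covers.

The main obstacle in higher genus is that renormalization produces loops whose monodromies in $G$ are in general unbounded. We get around it by using only one loop at each of a sparse sequence of scales. This loop separates the surface, so its monodromy is determined by the branch points on one side. It is also followed several times by \emph{every} leaf, so it constrains every measure, however singular.

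\section{Organization and overview of this article}

Section \ref{sect:background} introduces half-translation surfaces, their covers and transverse measures. Section \ref{sect:main} states our results. They hold for ``spiraling'' surfaces, so that section opens by defining these surfaces and stating that they are typical. The classification theorems are in \S\ref{ss:classification} and \S\ref{ss:flow}. Section \ref{sect:history} discusses earlier work and the ideas we have borrowed from it.

Section \ref{sect:proofs} contains the proofs of the classification theorems, apart from the construction of Maharam measures, which is postponed to Section \ref{sect:existence}. Section \ref{sect:typical} proves that spiraling is typical, and is the only place where dynamics on moduli space is used. Appendix \ref{app:strata} describes strata to which the results apply. A short list of notations closes the paper.

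\section{Background on half-translation surfaces}
\label{sect:background}

\subsection{Half-translation surfaces}
A \emph{half-translation surface} $X$ is a closed connected oriented surface with a finite subset $\Sigma$ and an atlas on $X\sm\Sigma$ whose transition maps have the form $w\mapsto \pm w+\mathrm{const}$. Each $p\in\Sigma$ is required to be a cone point of angle $(k_p+2)\pi$, for an integer $k_p\geq -1$ called its \emph{order}. If $X$ has genus $\gen$, the orders sum to $4\gen-4$. Points of order $0$ are \emph{marked points}, the other points of $\Sigma$ are \emph{singularities}, and singularities of order $-1$ are \emph{poles}. Horizontal and vertical segments are well defined in $X\sm\Sigma$. A \emph{leaf} will always be a leaf of the horizontal foliation.

\subsection{Strata}
\label{ss:strata}
For a list $\kappa$ of non-zero orders, the \emph{stratum} $\sQ(\kappa)$ consists of the unit area surfaces with singularities of these orders whose horizontal foliation is not orientable. We label the points of $\Sigma$ throughout. A stratum is \emph{principal} if all entries of $\kappa$ equal $1$ or $-1$. If $\sC$ is a connected component of $\sQ(\kappa)$, we write $\sC_n$ for the space of surfaces in $\sC$ with $n$ marked points. It is connected as well.

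The group $\SL(2,\R)$ acts on $\sC_n$ by post-composition with charts. We set $T_t=\mathrm{diag}(e^{-t},e^{t})$. By theorems of Masur and Veech \cite{Mas82,Vee86,Vee90}, $\sC_n$ carries a finite $\SL(2,\R)$-invariant measure in the Lebesgue class, and $T_t$ is ergodic for it. The words ``almost every surface'' refer to this measure.

\subsection{Branched covers}
Let $G$ be a countable group. A \emph{$G$-cover} of $X$ is a connected regular cover $Y\to X\sm\Sigma$ with deck group $G$. The surface $Y$ inherits an atlas and a horizontal foliation. A closed curve in $X\sm\Sigma$ has a \emph{monodromy} in $G$, defined up to conjugacy. We write $r_p$ for the monodromy of a small positively oriented loop around $p\in\Sigma$. The cover is \emph{unbranched} over $p$ if $r_p$ is trivial.

\subsection{Transverse measures}
A (locally finite) \emph{transverse measure} on $Y$ is a Radon measure $m$ on $Y$ which has the form $du\otimes d\mu(v)$ in each rectangular chart with coordinates $(u,v)$. Equivalently, $\int\partial_u\phi\,dm=0$ for all smooth $\phi$ compactly supported in a chart. The factors $\mu$ define a measure on each vertical segment, which we also call $m$. By an \emph{atom} of $m$ we mean an atom on a vertical segment. Atoms are allowed, even on leaves that end at $\Sigma$. An inequality between transverse measures holds as soon as it holds on all compact vertical segments.

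A set is \emph{saturated} if it is a union of leaves. The restriction of $m$ to a saturated Borel set is again a transverse measure. We call $m\neq0$ \emph{ergodic} if every saturated Borel set is null or conull. We use two standard facts.
\begin{enumerate}
\item[(T1)] Let $f$ be an injective Borel map from a Borel subset $E$ of a vertical segment into a vertical segment. If $f(x)$ always lies on the leaf of $x$, then $m(f(E))=m(E)$.
\item[(T2)] If two ergodic transverse measures $m$ and $m'$ are not proportional, then some saturated Borel set is conull for $m$ and null for $m'$.
\end{enumerate}
The first holds because $E$ splits into countably many Borel sets on which $f$ is a holonomy map. The second holds because $dm/d(m+m')$ has a version which is constant on leaves.

\begin{definition}[Maharam measures]
Let $\chi:G\to\R$ be a homomorphism. A transverse measure $m$ is \emph{$\chi$-Maharam} if $m(gE)=e^{\chi(g)}m(E)$ for all $g\in G$ and all Borel sets $E$.
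\end{definition}

Lebesgue measure is $\chi$-Maharam for $\chi=0$. We say that $m$ has \emph{at most exponential growth} if for each compact vertical segment $J$ there is a $C$ with $m(gJ)\leq C^{1+|g|}$ for all $g\in G$. Here $|g|$ is the word length for a finite generating set. Maharam measures have this property.

\section{Main results}
\label{sect:main}

\subsection{Spiraling surfaces}
\label{ss:spiraling}
Let $L,\eps>0$, and let $a,b:\R\to\R$ be continuous, piecewise linear and strictly increasing functions such that
\begin{equation}
\label{eq:strip}
a(u+L)=a(u)+\eps,\qquad b(u+L)=b(u)+\eps,\qquad 3\eps<a(u)-b(u)<5\eps
\end{equation}
for all $u$. The tilted strip
$$S=\{(u,v)\in\R^2~:~b(u)\leq v\leq a(u)\}$$
is invariant under the translation $\tau(u,v)=(u+L,v+\eps)$. In the annulus $S/\langle\tau\rangle$, each horizontal segment joining the two boundary circles winds around between three and five times.

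\begin{definition}[Spiral presentation]
A \emph{spiral presentation} of $X$ is a description of $X$ as such an annulus, in which each boundary circle has been divided into finitely many straight edges, and the edges of each circle have been glued to one another in pairs by half-turns. We require $\Sigma$ to be the image of the set of endpoints of the edges. The number $\eps$ is the \emph{pitch}. The set of points of $\Sigma$ which come from the upper circle is the \emph{top}.
\end{definition}

No upper edge is glued to a lower one, so the core curve of the annulus separates $X$.

\begin{definition}[Spiraling surface]
The surface $X$ is \emph{spiraling} if there is a set $B$ of singularities such that $B$, and also $B\cup\{p\}$ for each marked point $p$, is the top of spiral presentations of $X$ with arbitrarily small pitch. If $B$ can be taken to consist of two poles, we say that $X$ is \emph{spiraling about poles}.
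\end{definition}

Call a stratum component $\sC$ \emph{separating} if it contains a surface made of a single horizontal cylinder whose core curve separates. Say that $\sC$ has a \emph{pocket} if this surface can be chosen with exactly two singularities on one side of the core curve, both of them poles.

\begin{theorem}[Spiraling is typical]
\label{thm:typical}
Let $\sC$ be a separating component and let $n\geq 0$.
\begin{enumerate}
\item Almost every surface in $\sC_n$ is spiraling.
\item There is an open $\SL(2,\R)$-invariant subset of $\sC_n$ of full measure such that, for every $X$ in this subset, the rotation of $X$ by almost every angle is spiraling.
\end{enumerate}
If $\sC$ has a pocket, both statements hold with ``spiraling about poles'' in place of ``spiraling.''
\end{theorem}

\begin{proposition}
\label{prop:strata}
Suppose that $\sQ(\kappa)$ is principal, or that $\kappa$ has at least five entries and some of them sum to $2$ modulo $4$. Then every component of $\sQ(\kappa)$ is separating. If moreover there are at least two poles, then every component has a pocket.
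\end{proposition}

\subsection{Maharam measures and orbit equivalence}
Our first result on measures places no restriction on the cover.

\begin{theorem}[Maharam measures]
\label{thm:maharam}
Let $Y$ be a $G$-cover of a spiraling surface. For every homomorphism $\chi:G\to\R$ there is a non-zero $\chi$-Maharam measure $m_\chi$ on $Y$. It is unique up to scaling, has no atoms, and has full support.
\end{theorem}

As in \cite{Hoo15}, these measures are therefore pullbacks of Lebesgue measure under orbit equivalences.

\begin{corollary}[Orbit equivalence]
\label{cor:orbit}
For each $\chi$ there is a non-compact surface $Y_\chi$ with a half-translation atlas, and a homeomorphism $Y\to Y_\chi$ taking leaves to leaves and $m_\chi$ to Lebesgue measure. Each $g\in G$ acts on $Y_\chi$ affinely, with derivative $\pm\mathrm{diag}(1,e^{\chi(g)})$.
\end{corollary}

\subsection{Ergodic measure classification}
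\label{ss:classification}
Let $G$ be nilpotent, with lower central series $G_1=G$, $G_{i+1}=[G,G_i]$.

\begin{definition}[Fully branched cover]
A $G$-cover is \emph{fully branched} if, for every $i$, the group $G_i/G_{i+1}$ is generated by the classes of those $r_p$, with $p$ a marked point, which lie in $G_i$.
\end{definition}

For abelian $G$ this just says that the monodromies around the marked points generate $G$. The monodromies around the singularities and along the handles of $X$ are not otherwise restricted.

\begin{example}[Slit covers]
\label{ex:slits}
Join the marked points in pairs by disjoint arcs $\sigma_1,\ldots,\sigma_k$ which avoid the singularities, and choose generators $g_1,\ldots,g_k$ of $G$. Take a copy of $X$ for each $g\in G$, cut along the arcs, and glue the left side of $\sigma_j$ in copy $g$ to its right side in copy $gg_j$. The resulting cover is unbranched over the singularities. It is fully branched if $G$ is abelian, and for nilpotent $G$ it is fully branched if the $g_j$ include generators of each $G_i$ modulo $G_{i+1}$. So every finitely generated nilpotent group occurs.
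\end{example}

The following is our main result.

\begin{theorem}[Abelian covers]
\label{thm:abelian}
Let $X$ be spiraling; for instance, let $X$ be almost any surface in a principal stratum with marked points. Let $G$ be abelian and let $Y$ be any fully branched $G$-cover of $X$. Then the locally finite ergodic transverse measures on $Y$ are precisely the positive multiples of the measures $m_\chi$, for $\chi\in\mathrm{Hom}(G,\R)$.
\end{theorem}

Homomorphisms $G\to\R$ also parametrize the normalized extremal positive eigenfunctions of the adjacency operator on a Cayley graph of $G$; see \cite[Appendix G]{Hoo15}. So Hooper's correspondence between ergodic measures and eigenfunctions persists on these covers, with no affine automorphism to explain it.

\begin{theorem}[Nilpotent covers]
\label{thm:nilpotent}
Let $X$ be spiraling about poles. Let $G$ be nilpotent and let $Y$ be a fully branched $G$-cover which is unbranched over the poles. Then the ergodic transverse measures of at most exponential growth on $Y$ are precisely the positive multiples of the measures $m_\chi$. In particular, Lebesgue measure is ergodic.
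\end{theorem}

\subsection{The straight-line flow}
\label{ss:flow}
Let $\hat Y$ be the space of horizontal unit tangent vectors of $Y$. It is a translation surface which doubly covers $Y$, and $G$ acts on it by translations. Its transverse measures are the locally finite invariant measures of its horizontal straight-line flow. Let $\hat m_\chi$ be the lift of $m_\chi$ to $\hat Y$.

\begin{theorem}[Straight-line flows]
\label{thm:flow}
Let $X$, $G$ and $Y$ be as in Theorem \ref{thm:nilpotent}. The locally finite ergodic invariant measures of at most exponential growth for the horizontal flow on $\hat Y$ are precisely the positive multiples of the measures $\hat m_\chi$. If $G$ is abelian, the growth condition can be omitted.
\end{theorem}

The return map of this flow to the $G$-orbit of a short vertical segment is a skew product of a finite interval exchange by a $G$-valued step function. So Theorem \ref{thm:flow} is a statement about infinite interval exchange transformations.

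\begin{remark}[Limits of the results]
We do not know if the growth condition is needed when $G$ is not abelian. Some hypothesis on the branching is needed, since on unbranched covers Lebesgue measure can fail to be ergodic in almost every direction \cite{FU14,FS14}. We do not classify the measures on such covers. Nor does the method apply to covers of typical translation surfaces, on which the core curve of a cylinder never separates.
\end{remark}

\section{Historical remarks}
\label{sect:history}

Ergodicity of skew products over rotations was first studied by Schmidt \cite{Sch78} and by Conze and Keane \cite{CK76}. The first classification of locally finite ergodic measures for such maps is \cite[Theorem 1.4]{ANSS02}, which was given a geometric interpretation on the infinite staircase in \cite{HHW13}. Sarig proved an analogous theorem for horocycle flows on abelian covers \cite{Sar04}. For foliations in higher genus, classifications were obtained in pseudo-Anosov directions by Pollicott and Sharp \cite{PS07} and by Tumarkin \cite{Tum23}, and in the directions renormalized by a pair of multi-twists by Hooper \cite{Hoo15}. In these works the renormalizing maps lift to the cover, so that the same monodromies reappear at every scale.

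Without such maps, the monodromies evolve by the Kontsevich--Zorich cocycle. On the cohomology of a typical half-translation surface of positive genus this cocycle has positive exponents \cite{Tre13}. Positive exponents are responsible for the polynomial diffusion in the wind-tree model \cite{DHL14} and for the non-ergodic covers of Fr\k{a}czek and Ulcigrai \cite{FU14}. Over typical interval exchanges they also produce wandering intervals \cite{MMY10}, which correspond to Maharam measures with atoms. Theorems \ref{thm:maharam} and \ref{thm:abelian} show that positive exponents on the base need not destroy the model answer.

There are several ergodicity theorems for Lebesgue measure. Hubert and Weiss \cite{HW13} obtained ergodicity from infinite strips in nearby directions. Real valued step functions over interval exchanges were treated in \cite{CR19} and \cite{ABT24}. The closest work to ours is that of Berk and Lanneau \cite{BL26}. They prove that Lebesgue measure is ergodic on the abelian covers of Example \ref{ex:slits}, for typical slits on typical surfaces, in strata satisfying essentially the congruence condition of Proposition \ref{prop:strata}. They find essential values on Rokhlin towers of definite measure. On separating components, the ergodicity of these foliations is the case $\chi=0$ of one half of Theorem \ref{thm:abelian}. They also ask what can be said about a given surface in almost every direction, and Theorem \ref{thm:typical}(2) gives a partial answer.

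Our proof shares with \cite{HW13} and \cite{BL26} the use of returns with known monodromy. The difference is that we produce such a return for every point, as the Denjoy--Koksma inequality does for rotations. The plan of first proving that ergodic measures are scaled by deck transformations comes from \cite{ANSS02} and \cite{Sar04}. The uniqueness in Theorem \ref{thm:maharam} is an analogue of the uniqueness of automorphic measures for circle diffeomorphisms \cite{DY99}.

\section{Proofs of main results}
\label{sect:proofs}

The argument has the following steps.
\begin{itemize}
\item In \S\ref{ss:returns} we lift a spiral presentation to the cover, and show that every leaf returns close to its starting point after being displaced by the monodromy of the core curve.
\item In \S\ref{ss:invariance} we deduce that central core monodromies preserve every saturated set, up to sets which are null for all transverse measures.
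\item In \S\ref{ss:uniqueness} we show that a spiral presentation determines a $\chi$-Maharam measure up to a bounded factor. This gives uniqueness.
\item In \S\ref{ss:conclusion} and \S\ref{ss:flowproof} we combine these facts.
\end{itemize}

\subsection{Returns along the core curve}
\label{ss:returns}
Fix a $G$-cover $Y$ of $X$ and a spiral presentation of $X$ with top $A$. Let $S^\circ$ be the strip $S$ with the endpoints of the edges removed. It is simply connected, so the map $S^\circ\to X\sm\Sigma$ lifts to a map $\Phi:S^\circ\to Y$. There is an element $c\in G$, the \emph{core monodromy}, with
\begin{equation}
\label{eq:equivariance}
\Phi(\tau w)=c\,\Phi(w)\qquad\text{for all }w\in S^\circ.
\end{equation}
Every point of $Y$ has the form $g\Phi(w)$ with $g\in G$ and $w\in S^\circ$.

\begin{lemma}[Core monodromy]
\label{lem:core}
\leavevmode
\begin{enumerate}
\item If $\psi$ is a homomorphism from $G$ to an abelian group, then $\psi(c)=\pm\sum_{p\in A}\psi(r_p)$.
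\item If $A$ consists of two poles and a marked point $p$, and $Y$ is unbranched over the poles, then $c$ is conjugate to $r_p$ or to $r_p^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The core curve bounds a subsurface $W$ with $W\cap\Sigma=A$. So, up to sign, it is homologous in $X\sm\Sigma$ to the sum of the small loops around the points of $A$. This gives (1).

Suppose the upper circle has $2e$ edges and $W$ has genus $h$. The surface $W$ retracts to a graph with $|A|$ vertices and $e$ edges, so $|A|-e=1-2h$. The upper circle has total turning zero, so its interior angles sum to $2e\pi$. Hence $\sum_{p\in A}(k_p+2)=2e$, and
\begin{equation}
\label{eq:side}
\sum_{p\in A}k_p=4h-2.
\end{equation}
In case (2) we get $h=0$. Then $W$ is a disk, and its boundary is a product of conjugates of the loops around the three points. Two of these loops have trivial monodromy.
\end{proof}

Since $a$ and $b$ are strictly increasing, the horizontal line at height $v$ meets $S$ in the single segment $[a^{-1}(v),b^{-1}(v)]\times\{v\}$, and only the endpoints of this segment lie on $\partial S$. By \eqref{eq:strip}, its length is between $3L$ and $5L$.

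\begin{lemma}[Returns]
\label{lem:returns}
For every $x\in Y$ there are a point $x'\in Y$ and an element $k\in G$, conjugate to $c$ or to $c^{-1}$, with the following properties. The point $x$ is joined to $x'$ by a vertical segment of length $\eps$, and to $kx'$ by a horizontal segment of length $L$. The same statement holds on $\hat Y$.
\end{lemma}

\begin{proof}
Write $x=g\Phi(w)$ with $w=(u,v)$. Since $a(u)-b(u)>3\eps$, there is a sign $s=\pm1$ for which $w'=(u,v+s\eps)$ lies in the interior of $S$. Then $\tau^{-s}w'=(u-sL,v)$ lies in the interior too. Apart from the point $w$, the vertical segment from $w$ to $w'$ and the horizontal segment from $w$ to $\tau^{-s}w'$ are contained in the interior of $S$. So both lie in $S^\circ$. Set $x'=g\Phi(w')$. By \eqref{eq:equivariance},
$$g\Phi(\tau^{-s}w')=gc^{-s}g^{-1}x',$$
and we take $k=gc^{-s}g^{-1}$.

For $\hat Y$, use the two lifts $\Phi_\pm:S^\circ\to\hat Y$ of $\Phi$ given by the vector fields $\pm\partial_u$. They satisfy \eqref{eq:equivariance} because $\tau$ is a translation, and their translates by $G$ cover $\hat Y$.
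\end{proof}

\subsection{Invariance of saturated sets}
\label{ss:invariance}
Let $H(Y)$ be the set of all $g\in G$ such that $m(E\,\triangle\, gE)=0$ for every transverse measure $m$ and every saturated Borel set $E\subset Y$. Translates of saturated sets are saturated, so $H(Y)$ is a subgroup of $G$.

\begin{proposition}
\label{prop:invariance}
Let $z$ be central in $G$. Suppose that $X$ has spiral presentations of arbitrarily small pitch with core monodromy $z$ or $z^{-1}$. Then $z\in H(Y)$.
\end{proposition}

\begin{proof}
We first show that every transverse measure $m$ satisfies
\begin{equation}
\label{eq:domination}
m(F)\leq 2m(zF)+2m(z^{-1}F)\qquad\text{for all Borel sets }F.
\end{equation}
Let $J$ be a compact vertical segment, and let $J^+$ be a compact vertical segment containing $J$ in its interior. Identify $J^+$ isometrically with an interval of $\R$. Choose one of the given presentations with pitch $\eps$ so small that $J\pm\eps\subset J^+$. By Lemma \ref{lem:returns}, for each $x\in J$ there are signs $s,s'$ such that $z^{s}(x+s'\eps)$ lies on the leaf of $x$. Partition $J$ into four Borel sets on which these signs can be chosen constant. On each of them the map $x\mapsto z^s(x+s'\eps)$ is injective and takes values in $z^sJ^+$. So (T1) gives
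$$m(J)\leq 2m(zJ^+)+2m(z^{-1}J^+).$$
Letting $J^+$ decrease to $J$ proves \eqref{eq:domination} on compact vertical segments, and hence in general.

Now let $E$ be a saturated Borel set and put $F=E\sm zE$. Since $zF\subset zE$, the set $F$ is disjoint from $zF$, and therefore also from $z^{-1}F$. Applying \eqref{eq:domination} to the restriction of $m$ to the saturated set $F$ gives $m(F)=0$. The same argument for the complement of $E$ gives $m(zE\sm E)=0$.
\end{proof}

\begin{lemma}
\label{lem:scaling}
If $m$ is ergodic and $g\in H(Y)$, then the measure $E\mapsto m(gE)$ is a positive multiple of $m$.
\end{lemma}

\begin{proof}
Both measures are ergodic. If they are not proportional, then (T2) gives a saturated Borel set $E$ which is conull for $m$ and has $m(gE)=0$. This contradicts $m(E\,\triangle\,gE)=0$.
\end{proof}

\subsection{Uniqueness of Maharam measures}
\label{ss:uniqueness}
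From now on $X$ is spiraling, and $B$ is the set of singularities in the definition. Fix a homomorphism $\chi:G\to\R$. By Lemma \ref{lem:core}, the core monodromy $c$ of every spiral presentation with top $B$ satisfies
\begin{equation}
\label{eq:beta}
|\chi(c)|=\beta,\qquad\text{where }\beta=\Big|\sum_{p\in B}\chi(r_p)\Big|.
\end{equation}
Note that $\beta$ does not depend on the presentation. We set $D=11e^{5\beta}$.

\begin{lemma}
\label{lem:atoms}
A $\chi$-Maharam measure has no atoms.
\end{lemma}

\begin{proof}
Suppose that $x$ is an atom of $m$. Apply Lemma \ref{lem:returns} to a presentation with top $B$. Then $m(\{kx'\})=m(\{x\})$, so $m(\{x'\})\geq e^{-\beta}m(\{x\})$. As the pitch tends to zero we obtain infinitely many such points $x'$ in a compact vertical segment around $x$. This contradicts local finiteness.
\end{proof}

Fix a presentation with top $B$. A \emph{crossing} is a vertical segment in $Y$ of the form $g\Phi(\{u\}\times[b(u),a(u)])$. Crossings have length less than $5\eps$. The lifted edges of the presentation cut any compact vertical segment into finitely many pieces, and all the pieces except possibly the first and the last are crossings. In particular:
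\begin{enumerate}
\item[($*$)] If a compact vertical segment $J^+$ extends $J$ by at least $5\eps$ at each end, then the crossings contained in $J^+$ cover $J$, and they overlap only at their endpoints.
\end{enumerate}

\begin{lemma}[Mass of a crossing]
\label{lem:crossing}
Let $m$ be a non-zero $\chi$-Maharam measure. There is a non-atomic Radon measure $\mu$ on $\R$ such that
\begin{equation}
\label{eq:mu}
m\big(g\Phi(\{u\}\times I)\big)=e^{\chi(g)}\mu(I)
\end{equation}
whenever $g\in G$ and $I$ is an interval with $\{u\}\times I\subset S^\circ$. Let $I_0$ be any interval of length $\eps$, and put $I_j=I_0+j\eps$. Then $\mu(I_j)=e^{j\chi(c)}\mu(I_0)>0$. Each interval $I=[b(u),a(u)]$ contains some $I_j$, and for any such $j$,
\begin{equation}
\label{eq:cell}
\mu(I_j)\leq\mu(I)\leq D\mu(I_j).
\end{equation}
\end{lemma}

\begin{proof}
Pull $m$ back to the interior of $S$ by $\Phi$. Every horizontal line meets this interior in a non-empty connected set, so the pullback has the form $du\otimes d\mu(v)$ for a single measure $\mu$ on $\R$. Endpoints carry no mass by Lemma \ref{lem:atoms}, and \eqref{eq:mu} follows. Equation \eqref{eq:equivariance} gives $\mu(I+\eps)=e^{\chi(c)}\mu(I)$. If $\mu(I_0)$ were zero then $\mu$ would vanish, and so would $m$, by \eqref{eq:mu}.

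The interval $[b(u),a(u)]$ has length between $3\eps$ and $5\eps$. So it contains some $I_j$, and it is covered by the closures of the eleven intervals $I_i$ with $|i-j|\leq5$. Now \eqref{eq:cell} follows from \eqref{eq:beta}.
\end{proof}

The next statement is proved in Section \ref{sect:existence}.

\begin{proposition}
\label{prop:existence}
There is a non-zero $\chi$-Maharam measure on $Y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:maharam}]
Existence is Proposition \ref{prop:existence}, and the absence of atoms is Lemma \ref{lem:atoms}. Every non-degenerate vertical segment contains a crossing once the pitch is small enough, so Lemma \ref{lem:crossing} gives full support.

Let $m$ and $m'$ be non-zero $\chi$-Maharam measures. For a presentation with top $B$, let $\mu$ and $\mu'$ be the corresponding measures on $\R$, and put $\lambda=\mu(I_0)/\mu'(I_0)$. Then $\mu(I_j)=\lambda\mu'(I_j)$ for all $j$. By \eqref{eq:mu} and \eqref{eq:cell}, every crossing $Q$ satisfies
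$$D^{-1}\lambda\, m'(Q)\leq m(Q)\leq D\lambda\, m'(Q).$$
The factors $e^{\chi(g)}$, over which we have no control, have cancelled. Summing over crossings, we get
\begin{equation}
\label{eq:compare}
m(J)\leq D\lambda\, m'(J^+)\qquad\text{and}\qquad \lambda\, m'(J)\leq D\,m(J^+)
\end{equation}
for all pairs $J\subset J^+$ as in ($*$).

Fix non-degenerate compact vertical segments $J_0$ and $J_0^+$, with $J_0$ in the interior of $J_0^+$. For all presentations of small enough pitch, the second inequality gives $\lambda\leq D\,m(J_0^+)/m'(J_0)$. Given any compact vertical segment $J$ in the interior of another one $J^+$, we choose a presentation of small pitch and use the first inequality to get
$$m(J)\leq C\,m'(J^+),\qquad\text{where } C=D^2\,\frac{m(J_0^+)}{m'(J_0)}.$$
The constant $C$ does not depend on $J$ or $J^+$, so $m\leq Cm'$.

We have shown that every non-zero $\chi$-Maharam measure dominates a positive multiple of $m$. Let $t$ be the largest number with $tm\leq m'$. Then $m'-tm$ is $\chi$-Maharam and dominates no positive multiple of $m$. So $m'=tm$.
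\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orbit}]
In a rectangular chart where $m_\chi=du\otimes d\mu(v)$, let $F$ be a distribution function of $\mu$. It is continuous and strictly increasing by Theorem \ref{thm:maharam}. The maps $(u,v)\mapsto(u,F(v))$ form a new half-translation atlas on the topological surface $Y$, with the same leaves and with Lebesgue measure $m_\chi$. This is $Y_\chi$. The derivative of $g$ is read off from the Maharam condition.
\end{proof}

\subsection{The classification}
\label{ss:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Write $G$ additively, and let $z=\sum_{q\in B}r_q$. By Lemma \ref{lem:core}(1) and Proposition \ref{prop:invariance}, the group $H(Y)$ contains $z$, and it contains $z+r_p$ for each marked point $p$. So it contains every such $r_p$, and $H(Y)=G$ because the cover is fully branched.

Let $m$ be ergodic. By Lemma \ref{lem:scaling}, each $g\in G$ multiplies $m$ by a positive constant $e^{\chi(g)}$, and $\chi$ is necessarily a homomorphism. By Theorem \ref{thm:maharam}, $m$ is a multiple of $m_\chi$.

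Conversely, fix $\chi$ and let $E$ be a saturated Borel set. Since $H(Y)=G$, the set $E$ is $G$-invariant up to $m_\chi$-null sets. So the restriction of $m_\chi$ to $E$ is $\chi$-Maharam, and is thus a multiple of $m_\chi$. Therefore $E$ is null or conull.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
We use induction on the nilpotency class $s$ of $G$. The abelian case is Theorem \ref{thm:abelian}. Let $s\geq2$ and $N=G_s$. This subgroup is central, and it is generated by monodromies $r_p$ of marked points. By Lemma \ref{lem:core}(2) and Proposition \ref{prop:invariance}, $N\subset H(Y)$. The $G/N$-cover $Y/N$ is fully branched and unbranched over the poles, so the theorem holds for it.

Let $m$ be ergodic, with at most exponential growth. By Lemma \ref{lem:scaling} there is a homomorphism $\psi:N\to\R$ such that each $z\in N$ multiplies $m$ by $e^{\psi(z)}$. The group $N$ is also generated by commutators $z=[g,h]$ with $g\in G$ and $h\in G_{s-1}$. As $z$ is central, $z^{\pm j^2}=[g^{\pm j},h^j]$, and this element has word length $O(j)$. Choosing a compact vertical segment $J$ of positive measure, we find
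$$e^{\pm j^2\psi(z)}m(J)=m(z^{\pm j^2}J)\leq e^{O(j)}.$$
So $\psi=0$, and $m$ is the lift of a transverse measure on $Y/N$. That measure is ergodic and has at most exponential growth, so it is Maharam by induction. Hence $m$ is Maharam, and is a multiple of some $m_\chi$.

Conversely, any $\chi$ vanishes on $N\subset[G,G]$. By uniqueness, $m_\chi$ is the lift of the corresponding measure on $Y/N$, which is ergodic by induction. Since $N\subset H(Y)$ is countable, a saturated Borel set $E\subset Y$ agrees up to a null set with $\bigcup_{z\in N}zE$. This union is the preimage of a saturated Borel set in $Y/N$, so it is null or conull.
\end{proof}

\subsection{Orientations}
\label{ss:flowproof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Lemma \ref{lem:returns} holds on $\hat Y$, so the results of \S\ref{ss:invariance} hold on $\hat Y$ with the same proofs. Apart from these results and Lemma \ref{lem:core}, the arguments of \S\ref{ss:conclusion} used only the uniqueness of Maharam measures. Also, $\hat Y/N$ is the space of horizontal unit vectors of $Y/N$. So it is enough to show that, for any cover unbranched over the poles, each non-zero $\chi$-Maharam measure $\hat m$ on $\hat Y$ is a multiple of $\hat m_\chi$.

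The image of $\hat m$ in $Y$ is $\chi$-Maharam, and after scaling we may assume that it is $m_\chi$. Take a spiral presentation whose top $B$ consists of two poles, and let $\mu$ be the measure associated to $m_\chi$ by Lemma \ref{lem:crossing}. Pulling $\hat m$ back by $\Phi_+$ and $\Phi_-$ gives measures $\mu_+$ and $\mu_-$ on $\R$ in the same way. They satisfy $\mu=\mu_++\mu_-$ and $\mu_\pm(I+\eps)=e^{\chi(c)}\mu_\pm(I)$.

All edges have positive slope, so every corner of $S$ has angle greater than $\pi/2$. A pole therefore comes from exactly one corner of the annulus. So the upper circle has exactly two edges, each of height $\eps/2$. Let $w_0=(u_0,v_0)$ be a corner on the upper boundary of $S$. The two edges at $w_0$ are glued in $X$ by $w\mapsto 2w_0-w$. Since the cover is unbranched over this pole, $\Phi$ identifies them in the same way. Thus for $0<|v|<\eps/2$, a trajectory moving left in $S$ at height $v_0+v$ reaches one of these edges and continues as a trajectory moving right at height $v_0-v$. Taking $I_0=(v_0-\eps/2,v_0+\eps/2)$, we conclude that $\mu_-(I_0)=\mu_+(I_0)$. Hence $\mu_\pm(I_j)=\frac12\mu(I_j)$ for all $j$.

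By \eqref{eq:cell}, both lifts $\hat Q$ of any crossing $Q$ satisfy $\hat m(\hat Q)\geq m_\chi(Q)/(2D)$. Using ($*$) and letting the pitch tend to zero, we obtain $\hat m\geq\hat m_\chi/(2D)$. So every non-zero $\chi$-Maharam measure on $\hat Y$ dominates a positive multiple of $\hat m_\chi$. Subtracting the largest such multiple leaves zero, as in the proof of Theorem \ref{thm:maharam}.
\end{proof}

\section{Existence of Maharam measures}
\label{sect:existence}

We obtain a Maharam measure as a limit of weighted length measures on long pieces of a leaf. Lemma \ref{lem:returns} lets us choose pieces whose endpoints are negligible.

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Fix an embedded closed rectangle $R=[-\eta,\eta]\times J$ in $Y$, where $J$ is identified with its middle vertical segment. Let $x$ be the center of $R$. Apply Lemma \ref{lem:returns} to $x$ and to a sequence of presentations with top $B$ and with pitches $\eps_i$ decreasing strictly to zero. After discarding finitely many terms, we obtain distinct points $x_i\in J$, elements $k_i\in G$ with $|\chi(k_i)|=\beta$, and horizontal paths $\ell_i$ of length $L_i$ from $x$ to $k_ix_i$. The area of $X$ is less than $5\eps_iL_i$, so $L_i\to\infty$. Passing to a subsequence, we may assume that all the $\ell_i$ leave $x$ in the same direction and that $\eta<L_1<L_2<\cdots$.

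Let $\mathrm{len}_\ell$ denote length measure along a path $\ell$. Define
$$M_i=\sum_{g\in G}e^{\chi(g)}\,\mathrm{len}_{g\ell_i}.$$
This is a Radon measure on $Y$ since $G$ acts properly, and it satisfies $M_i(gE)=e^{\chi(g)}M_i(E)$. We need three estimates.

First, $M_i(R)\to\infty$. Indeed, for $j\leq i$ the path $k_j^{-1}\ell_i$ passes through $x_j$, and it contributes at least $e^{-\beta}\eta$ to the mass of the horizontal segment of $R$ through $x_j$. These segments are disjoint, so $M_i(R)\geq ie^{-\beta}\eta$.

Second, let $\phi$ be smooth and compactly supported in a chart. Integrating along the paths $g\ell_i$ leaves only the terms from their endpoints, so
\begin{equation}
\label{eq:endpoints}
\Big|\int\partial_u\phi\,dM_i\Big|\leq\sum_{g\in G}e^{\chi(g)}|\phi(gx)|+e^{\beta}\sum_{g\in G}e^{\chi(g)}|\phi(gx_i)|.
\end{equation}
The right side is bounded independently of $i$, because only finitely many translates of $J$ meet the support of $\phi$.

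Third, for each compact $K\subset Y$ there is a $C_K$ with $M_i(K)\leq C_KM_i(R)$ for all large $i$. To see this, fix one presentation, with parameters $L$ and $\eps$, such that $J$ is longer than $10\eps$. Then $J$ contains a crossing. Any horizontal path of length $10L$ contains a complete passage across the annulus, and such a passage meets every vertical segment joining the two boundary circles. So every horizontal path of length $10L$ in $Y$ meets a translate of $J$.

Put $\Lambda=10L+2\eta$. The surface $Y$ is tiled by the translates of $\Phi(S^\circ\cap\{0\leq u\leq L\})$. Each tile shares edges with finitely many others, a compact set meets finitely many tiles, and a horizontal path of length $\Lambda$ passes through a bounded number of tiles. So the set $F$ of those $h\in G$ for which $hJ$ is joined to $K$ by a horizontal path of length at most $\Lambda$ is finite. Suppose $L_i\geq\Lambda$. Each time at which $g\ell_i$ is in $K$ belongs to a subpath of length $\Lambda$. The middle part of this subpath, of length $10L$, meets some $hJ$ with $h\in F$, and so the subpath crosses $hR$ completely. Each complete passage through $hR$ has length $2\eta$ and accounts in this way for a set of times of measure at most $2\Lambda$. Summing over $g$ with the weights $e^{\chi(g)}$ gives
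$$M_i(K)\leq\frac{\Lambda}{\eta}\sum_{h\in F}M_i(hR)=\Big(\frac{\Lambda}{\eta}\sum_{h\in F}e^{\chi(h)}\Big)M_i(R).$$

By the third estimate, a subsequence of $M_i/M_i(R)$ converges vaguely to a Radon measure $m$. As $R$ is compact, $m(R)\geq1$. The first estimate and \eqref{eq:endpoints} give $\int\partial_u\phi\,dm=0$, so $m$ is a transverse measure. The Maharam condition passes to the limit.
\end{proof}

\section{Spiraling is typical}
\label{sect:typical}

Let $\sC$ be a separating component. Choose a surface in $\sC$ made of one horizontal cylinder with separating core curve, and let $B$ be the set of singularities on the upper boundary of the cylinder. If $\sC$ has a pocket, we choose the surface, and which boundary is the upper one, so that $B$ consists of two poles. For $A=B$, and for $A=B\cup\{p\}$ with $p$ one of the $n$ marked points, let $U_A\subset\sC_n$ be the set of surfaces having a spiral presentation with top $A$ and pitch less than $1$.

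\begin{lemma}
\label{lem:open}
Each $U_A$ is open and non-empty.
\end{lemma}

\begin{proof}
After applying a diagonal matrix, the chosen cylinder has circumference $\frac12$ and height $2$. Because its core curve separates, each boundary circle is glued to itself, and this gluing is by half-turns. Place the marked point of $A$, if there is one, at a non-singular point of the upper boundary, and place the other marked points at non-singular points of the lower boundary. Subdivide the edges at these points. The resulting surface lies in $\sC_n$. Now apply the shear $(u,v)\mapsto(u,u+v)$. The cylinder becomes the quotient of the strip $\{u\leq v\leq u+2\}$ by the translation by $(\frac12,\frac12)$. This is a spiral presentation with top $A$, with $L=\eps=\frac12$ and with $a-b=4\eps$. So $U_A$ is non-empty.

Let $X\in U_A$. Extend the edges of its presentation to a triangulation of $X$ by saddle connections. Every nearby surface in $\sC_n$ is obtained by slightly perturbing these triangles and gluing them in the same pattern. Cutting along the edges of the presentation then yields an annulus whose universal cover is a small periodic perturbation of $S$. The conditions that the edges have positive finite slope, that $3\eps<a-b<5\eps$, and that $\eps<1$ all persist.
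\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
The conditions \eqref{eq:strip} are preserved by positive diagonal matrices. So if $T_tX\in U_A$, then $X$ has a spiral presentation with top $A$ and pitch less than $e^{-t}$. Thus $X$ is spiraling, with the set $B$ above, provided that $T_tX$ visits each of the finitely many sets $U_A$ at arbitrarily large times. By Lemma \ref{lem:open} and the ergodicity of $T_t$, this holds for almost every $X$. This proves (1).

For (2), let $U=\bigcap_A\SL(2,\R)\cdot U_A$. This set is open and invariant, and it has full measure by ergodicity. We use the following published result. For every $X$, the closure of its $\SL(2,\R)$-orbit is the support of an invariant probability measure \cite{EM18,EMM15}, and for almost every angle the forward $T_t$-orbit of the rotated surface equidistributes with respect to this measure \cite{CE15}. (These theorems are stated for translation surfaces, and they apply here through the orientation double cover.) If $X\in U$, then each $U_A$ meets the orbit closure in a non-empty relatively open set. So for almost every angle, the rotated surface visits each $U_A$ at arbitrarily large times.
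\end{proof}

\appendix

\section{Separating components}
\label{app:strata}

By \eqref{eq:side}, a stratum can have a separating component only if some of its orders sum to $2$ modulo $4$. We show that this condition also suffices.

\begin{lemma}
\label{lem:ribbon}
Let $k_1,\ldots,k_l\geq-1$ be non-zero integers with sum $4h-2$, where $h\geq0$. There is a connected ribbon graph with one boundary component whose vertices have valences $k_1+2,\ldots,k_l+2$.
\end{lemma}

\begin{proof}
Say that a vertex of valence $k+2$ has order $k$. Start with the one-vertex ribbon graph of genus $h$ given by the standard gluing of a $4h$-gon. For $h=0$ this is an isolated vertex. Its vertex has order $4h-2$.

If $k=k'+k''$ with $k',k''\geq-1$, a vertex of order $k$ can be split into vertices of orders $k'$ and $k''$. Divide its half-edges into two consecutive blocks, of sizes $k'+1$ and $k''+1$, and separate the blocks by a new edge. This preserves connectedness and the number of boundary components. Split off the required vertices one at a time, beginning with those of order $-1$, until a single entry remains. After each step the remaining vertex has order at least $-1$, so every step is allowed.
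\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strata}]
A non-empty principal stratum has two entries equal to $1$ or two entries equal to $-1$. So in all cases $\kappa$ splits into two lists whose sums are both $2$ modulo $4$. We can arrange that both sums are at least $-2$. If there are at least two poles, take two poles as the first list, so that the second has sum $4\gen-2$. Otherwise every sum of entries is at least $-1$.

Apply Lemma \ref{lem:ribbon} to both lists. Assign edge lengths so that the two boundary components have the same length, and glue them to the two ends of a horizontal cylinder of unit area. This gives a one-cylinder surface in $\sQ(\kappa)$ with separating core curve. If there are at least two poles, one side contains exactly two poles and no other singularity.

With unlabeled singularities, the principal strata are connected, and so are all strata with at least five singularities \cite{Lan08,CM14}. So the components of the labeled stratum differ only by relabeling, and each contains a relabeled copy of the surface just built.
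\end{proof}

\section*{List of Notations}

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Notation & Brief description\\
\midrule
$X$, $\Sigma$ & a half-translation surface, and its singularities and marked points\\
$\sC$, $\sC_n$ & a stratum component, without and with $n$ marked points\\
$Y$, $\hat Y$ & a $G$-cover of $X$, and its space of horizontal unit vectors\\
$r_p$ & the monodromy around $p\in\Sigma$\\
$m_\chi$, $\hat m_\chi$ & the $\chi$-Maharam measures on $Y$ and on $\hat Y$\\
$S$, $\tau$ & the strip of a spiral presentation, and its translation by $(L,\eps)$\\
$\eps$, $A$ & the pitch and the top of a spiral presentation\\
$B$ & the set of singularities in the definition of spiraling\\
$\Phi$, $c$ & the lift of the strip to $Y$, and the core monodromy\\
$H(Y)$ & the deck transformations preserving all saturated sets up to null sets\\
\bottomrule
\end{tabular}
\end{center}

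\begin{thebibliography}{ANSS02}

\bibitem[ABT24]{ABT24} F.~Argentieri, P.~Berk and F.~Trujillo, \emph{Ergodicity of skew-products over typical IETs}, arXiv:2405.07645.

\bibitem[ANSS02]{ANSS02} J.~Aaronson, H.~Nakada, O.~Sarig and R.~Solomyak, \emph{Invariant measures and asymptotics for some skew products}, Israel J. Math. \textbf{128} (2002), 93--134.

\bibitem[BL26]{BL26} P.~Berk and E.~Lanneau, \emph{Ergodicity for $\Z^d$-covers of half-translation surfaces}, arXiv:2612.22452.

\bibitem[CE15]{CE15} J.~Chaika and A.~Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. \textbf{9} (2015), 1--23.

\bibitem[CK76]{CK76} J.-P.~Conze and M.~Keane, \emph{Ergodicit\'e d'un flot cylindrique}, S\'eminaire de Probabilit\'es, Universit\'e de Rennes, 1976.

\bibitem[CM14]{CM14} D.~Chen and M.~M\"oller, \emph{Quadratic differentials in low genus: exceptional and non-varying strata}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 309--369.

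\bibitem[CR19]{CR19} J.~Chaika and D.~Robertson, \emph{Ergodicity of skew products over linearly recurrent IETs}, J. Lond. Math. Soc. \textbf{100} (2019), 223--248.

\bibitem[DHL14]{DHL14} V.~Delecroix, P.~Hubert and S.~Leli\`evre, \emph{Diffusion for the periodic wind-tree model}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 1085--1110.

\bibitem[DY99]{DY99} R.~Douady and J.-C.~Yoccoz, \emph{Nombre de rotation des diff\'eomorphismes du cercle et mesures automorphes}, Regul. Chaotic Dyn. \textbf{4} (1999).

\bibitem[EM18]{EM18} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\SL(2,\R)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 95--324.

\bibitem[EMM15]{EMM15} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. \textbf{182} (2015), 673--721.

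\bibitem[FS14]{FS14} K.~Fr\k{a}czek and M.~Schmoll, \emph{Directional localization of light rays in a periodic array of retro-reflector lenses}, Nonlinearity \textbf{27} (2014), 1689--1707.

\bibitem[FU14]{FU14} K.~Fr\k{a}czek and C.~Ulcigrai, \emph{Non-ergodic $\Z$-periodic billiards and infinite translation surfaces}, Invent. Math. \textbf{197} (2014), 241--298.

\bibitem[HHW13]{HHW13} W.~P.~Hooper, P.~Hubert and B.~Weiss, \emph{Dynamics on the infinite staircase}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 4341--4347.

\bibitem[Hoo15]{Hoo15} W.~P.~Hooper, \emph{The invariant measures of some infinite interval exchange maps}, Geom. Topol. \textbf{19} (2015), 1895--2038.

\bibitem[HW13]{HW13} P.~Hubert and B.~Weiss, \emph{Ergodicity for infinite periodic translation surfaces}, Compos. Math. \textbf{149} (2013), 1364--1380.

\bibitem[Lan08]{Lan08} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 1--56.

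\bibitem[Mas82]{Mas82} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem[MMY10]{MMY10} S.~Marmi, P.~Moussa and J.-C.~Yoccoz, \emph{Affine interval exchange maps with a wandering interval}, Proc. Lond. Math. Soc. \textbf{100} (2010), 639--669.

\bibitem[PS07]{PS07} M.~Pollicott and R.~Sharp, \emph{Pseudo-Anosov foliations on periodic surfaces}, Topology Appl. \textbf{154} (2007), 2365--2375.

\bibitem[Sar04]{Sar04} O.~Sarig, \emph{Invariant Radon measures for horocycle flows on Abelian covers}, Invent. Math. \textbf{157} (2004), 519--551.

\bibitem[Sch78]{Sch78} K.~Schmidt, \emph{A cylinder flow arising from irregularity of distribution}, Compositio Math. \textbf{36} (1978), 225--232.

\bibitem[Tre13]{Tre13} R.~Trevi\~no, \emph{On the non-uniform hyperbolicity of the Kontsevich--Zorich cocycle for quadratic differentials}, Geom. Dedicata \textbf{163} (2013), 311--338.

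\bibitem[Tum23]{Tum23} Y.~Tumarkin, \emph{Ergodic measures for periodic type $\Z^m$-skew-products over interval exchange transformations}, arXiv:2312.13165.

\bibitem[Vee86]{Vee86} W.~A.~Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math. \textbf{124} (1986), 441--530.

\bibitem[Vee90]{Vee90} W.~A.~Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse Math. \textbf{55} (1990), 117--171.

\end{thebibliography}

\end{document}
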